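\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,longtable}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{conventions}[theorem]{Conventions}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}
\renewcommand{\labelenumii}{(\roman{enumii})}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\G}{\mathrm G}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}\newcommand{\kf}{\mathfrak k}\newcommand{\tf}{\mathfrak t}
\newcommand{\af}{\mathfrak a}\newcommand{\s}{\mathfrak s}\newcommand{\rr}{\mathfrak r_2}
\newcommand{\op}{\oplus}\newcommand{\La}{\Lambda}\newcommand{\hook}{\lrcorner\,}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\im}{\operatorname{im}}
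\newcommand{\spa}[1]{\langle #1\rangle}

\begin{document}
\title{Cocalibrated $\G_2$-structures on direct products of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all decomposable seven-dimensional Lie algebras which admit a cocalibrated $\G_2$-structure. The answer was known for nilpotent and almost Abelian Lie algebras and for sums of a four- and a three-dimensional one. We also prove that every seven-dimensional Lie algebra whose nilradical has dimension at most four admits such a structure, whether it is decomposable or not. This includes all non-solvable Lie algebras.
\end{abstract}

\section{Introduction}
A $\G_2$-structure $\varphi$ on a seven-manifold is \emph{cocalibrated}, or coclosed, if $d\star_\varphi\varphi=0$. Such structures are the initial values of the Hitchin flow, which produces metrics with holonomy in $\mathrm{Spin}(7)$ \cite{Hi}. Every closed spin seven-manifold has one \cite{CN}, but a Lie group need not have a left-invariant one. This leads to the question which seven-dimensional Lie algebras admit a cocalibrated $\G_2$-structure.

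Freibert answered it for almost Abelian Lie algebras \cite{F1} and for direct sums $\g_4\op\g_3$ of a four- and a three-dimensional Lie algebra \cite{F2}. The second paper also treats $\kf\op\rr$ with $\kf$ almost Abelian, where $\rr$ is the non-Abelian two-dimensional Lie algebra. Bagaglini, Fern\'andez and Fino \cite{BFF} showed that a decomposable nilpotent Lie algebra admits such a structure exactly when it is $\h\op\R$ with $\h$ one of the $24$ half-flat nilpotent Lie algebras of Conti \cite{C}. For the indecomposable nilpotent case see \cite{Ba,BFF,BGM,BP}. A half-flat structure on any $\h$ induces a cocalibrated $\G_2$-structure on $\h\op\R$. So \cite{FS1,FS2} provide further examples, among them $\h\op\R$ for all non-solvable $\h$. The converse implication fails \cite{F2}.

In this article, we remove the restriction on the dimensions of the summands from the main theorem of \cite{F2}. To state the result, let $\h$ be solvable with nilradical $\m$, and let $P\subseteq\h^*$ be the annihilator of $\m$. The coadjoint action on $\m^*$ has \emph{weights} in $P\otimes\C$, which we count with multiplicity. If $\dim P=1$, we write $D$ for the action on $\m^*$ of an element of $\h\setminus\m$. It is unique up to a factor and an inner derivation. We denote by $Z^1$ the space of closed one-forms on $\m$, by $\h_3,\h_5$ the Heisenberg algebras, and by $A_{4,1}$ the four-dimensional filiform Lie algebra.

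\begin{theorem}\label{th:main}
Let $\g$ be a decomposable seven-dimensional Lie algebra which is not nilpotent and has no three-dimensional direct summand. Then $\g$ admits a cocalibrated $\G_2$-structure if and only if one of the following holds.
\begin{enumerate}
\item The nilradical of $\g$ has dimension at most four.
\item $\g=\h\op\R$, where $\h$ is solvable with five-dimensional nilradical $\m$, and $D$ satisfies the condition listed for $\m$ in Table \ref{tab:five}.
\item $\g=\h\op\R$, where $\h$ is solvable with four-dimensional nilradical $\m$, and one of the following is true.
\begin{enumerate}
\item $\m=\R^4$ and $\h$ is unimodular.
\item $\m=\R^4$, and three of the weights, $w_1,w_2,w_3$, are non-zero with sum zero. If $w_1,w_2$ are real and independent and the fourth weight is $w_4=pw_1+qw_2$ with $p^2-pq+q^2=1$, we require in addition that $w_4=\pm w_i$ for some $i\le3$. If here $w_4=w_1$, the action on this weight space must not have nilpotent part $(w_2-w_3)\otimes N$ with $N\ne0$; likewise after permuting $w_1,w_2,w_3$.
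\item $\m=\h_3\op\R$, with weights $\alpha_1,\alpha_2,\beta$ and $\alpha_1+\alpha_2$, unless $\alpha_1,\alpha_2$ are real and independent and
\[\beta=p(\alpha_1+\alpha_2)+q(\alpha_1-\alpha_2),\qquad p^2+p=3q^2,\quad p\le-1,\quad p\ne-\tfrac32.\]
\item $\m=A_{4,1}$.
\end{enumerate}
\item $\g=\kf\op\rr$, where $\kf$ is solvable with nilradical $\m$, and one of the following is true.
\begin{enumerate}
\item $\kf$ is nilpotent and $\kf\ne\h_5$.
\item $\m=\R^4$, $\tr D=0$, and $D$ is not similar to a multiple of $\mathrm{diag}(1,1,1,-3)$.
\item $\m=\h_3\op\R$, and $\tr D$ is zero or an eigenvalue of $D$ on $Z^1$.
\item $\m=A_{4,1}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The two excluded classes are those settled in \cite{BFF} and \cite{F2}, so the classification of the decomposable Lie algebras is now complete. The almost Abelian cases of (b) and (d) are due to Freibert. Part (a) does not need decomposability.

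\begin{theorem}\label{th:small}
Every seven-dimensional Lie algebra whose nilradical has dimension at most four admits a cocalibrated $\G_2$-structure. In particular, every non-solvable one does.
\end{theorem}

By Theorem \ref{th:main} (c), the bound four is optimal. We do not classify all seven-dimensional Lie algebras: the indecomposable solvable ones with a five-dimensional or a non-Abelian six-dimensional nilradical remain open.

We replace the closed four-form by a trivector which is a cycle. As in \cite[Proposition 3.1]{F2}, structures are constructed from definite triples of two-forms by rescaling. We combine this with the fact that a space of quadratic forms contains a definite form unless a semidefinite tensor annihilates it. The same tensor gives the obstruction in the exceptional cases of (c). The arguments treat all derivations of a given nilradical at once and need no list of six-dimensional Lie algebras.

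Section \ref{sec:pre} contains the linear algebra. In Section \ref{sec:class}, we first prove the general existence results and criteria, including Theorem \ref{th:small}. We then prove parts (b), (c) and (d) of Theorem \ref{th:main} in turn. The tables are in the appendix.

\section{Preliminaries}\label{sec:pre}
\begin{conventions}
Lie algebras are real, and $V:=\g^*$. Elements of $\La^k\g$ are regarded as $k$-forms on $V$, or as functionals on $\La^kV$. We write $U^0$ for an annihilator and $\spa{\cdots}$ for a span. The bases $e_i$ and $e^i$ are dual, and $(0,0,12,\dots)$ means $de^1=de^2=0$, $de^3=e^{12}$, and so on. An endomorphism $D$ acts on exterior powers as a derivation. For a scalar $t$, the map $D-t$ is this derivation minus $t\cdot\mathrm{id}$.
\end{conventions}

\subsection{$\G_2$-structures on vector spaces}
A three-form $\phi$ on $V$ is \emph{positive} if it is a $\G_2$-structure on $V$. This is an open condition, and it implies that $\alpha\hook\phi$ has rank six for all $\alpha\ne0$. A pair or triple of two-forms on a four-dimensional space $W$ is \emph{definite} if each non-trivial linear combination is non-degenerate. The wedge product on $\La^2W^*$ has signature $(3,3)$, so every definite pair extends to a definite triple. If $V=W\op W'$, the triple $\pi_i$ is definite and $v_1,v_2,v_3$ is a basis of $W^0$, then
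\begin{equation}\label{eq:model}
\textstyle\sum_i v_i\wedge\pi_i+s\,v_1\wedge v_2\wedge v_3
\end{equation}
is positive for all $s$ of one sign, cf.\ \cite[Subsection 2.6]{F2}.

\begin{lemma}\label{le:pos}
Let $\phi$ be a three-form on $V$.
\begin{enumerate}
\item Let $\dim W=4$ and $\phi|_W=0$. If the forms $(v\hook\phi)|_W$, $v\notin W$, are all non-degenerate, then $\phi+\La^3W^0$ contains a positive form.
\item Let $U=\spa{u_0,u_1,u_2}$ be three-dimensional with $\phi|_U=0$, and define $j:V/U\to U$ by
\[j(v)=\phi(u_1,u_2,v)u_0+\phi(u_2,u_0,v)u_1+\phi(u_0,u_1,v)u_2.\]
If $\phi$ is positive, then $j$ is onto. Conversely, let $j$ be onto with kernel $\spa w$. If the quadratic form $q(jv):=\phi(jv,w,v)$ on $U$ is definite, then $\phi+\La^3U^0$ contains a positive form.
\item Let $P=\spa{p_1,p_2}$ be two-dimensional. Put $Y=\phi(p_1,p_2,\cdot)$ and $K=(\ker Y)/P$, and let $\pi_i$ be induced on $K$ by $p_i\hook\phi$. If $\phi$ is positive, then $Y\ne0$ and $\pi_1,\pi_2$ is a definite pair. Conversely, assume these two conditions, and let $\pi_3\in\La^2P^0$ complete the pair to a definite triple on $K$. Then $\phi+sY\wedge\pi_3$ is positive for some $s$.
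\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose a complement of $W$, and scale $W^0$ by $\epsilon^2$ and $W^*$ by $\epsilon^{-1}$. As $\epsilon\to0$, the form $\phi+s\epsilon^{-6}v_1\wedge v_2\wedge v_3$, so rescaled, tends to \eqref{eq:model}.

(b) If $j$ is not onto, then $\phi(\alpha,\beta,\cdot)=0$ for two independent $\alpha,\beta\in U$, so $\phi$ is not positive. For the converse, apply (a) to $W=U+\spa w$. The Pfaffian of $(v\hook\phi)|_W$ is $q(jv)$ up to a constant.

(c) The first claim says that $p\hook\phi$ has rank six for $0\ne p\in P$. For the converse, split $V=P\op\spa v\op K$ with $Y(v)=1$. Scale $K^*$, $P^*$ and $Y$ by $\epsilon$, $\epsilon^{-2}$ and $\epsilon^4$. Then $\phi\pm\epsilon^{-6}Y\wedge\pi_3$, so rescaled, tends to a form \eqref{eq:model}, and this form is positive for one of the two signs.
\end{proof}

\subsection{Cocalibrated $\G_2$-structures on Lie algebras}
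Let $\tau=-\tr\mathrm{ad}\in V$ and $\delta=d-\tau\wedge\cdot$. Then $\delta^2=0$, and $\delta$ vanishes on six-forms. Let $\partial$ be the transpose of $\delta$. A \emph{cycle} is a $\phi\in\La^3\g$ with $\partial\phi=0$, and a \emph{boundary} is an element of $\partial\La^4\g$.

Fix a volume form. It identifies a four-form $\Psi$ with the trivector $\phi(\eta)=\eta\wedge\Psi$, and $\pm\Psi$ is the Hodge dual of a $\G_2$-structure exactly when $\phi$ is positive. For two-forms $\xi$ we have $0=\delta(\xi\wedge\Psi)=\delta\xi\wedge\Psi+\xi\wedge d\Psi$. Hence
\begin{center}
\emph{$\g$ admits a cocalibrated $\G_2$-structure if and only if there is a positive cycle.}
\end{center}
If $\af\subseteq\ker\tau$ is an Abelian subalgebra, then $\La^3\af$ consists of cycles. This applies to all Abelian subalgebras of the nilradical.

\subsection{Solvable Lie algebras}
Let $\g$ be solvable with nilradical $\n$, and let $p_i$ be a basis of $P=\n^0$. Choose a complement $\tf$ of $\n$ inside a Cartan subalgebra. For $\alpha\in\n^*$ we have
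\[\textstyle d\alpha\equiv d_\n\alpha+\sum_ip_i\wedge D_i\alpha\pmod{\La^2P}.\]
The maps $D_i$ commute with $d_\n$. We put $D=\sum p_i\otimes D_i$ and denote by $Z^k(\n)$ and $B^k(\n)$ the closed and the exact forms on $\n$. The sum of the weights is $\tau$. If the weights are distinct and non-zero, then $\tf$ is Abelian and acts semisimply. The weights on $Z^1(\n)$ span $P\otimes\C$, because an element on which they all vanish is ad-nilpotent. In particular, $\dim P\le\dim Z^1(\n)$.

The nilpotent Lie algebras of dimension four are $\R^4$, $\h_3\op\R$ and $A_{4,1}$. Those of dimension five \cite{PSWZ} are listed in Table \ref{tab:five}. The shape of $D$ given there follows directly from $Dd_\m=d_\m D$.

\subsection{Definite pairs and weights}
Let $\dim P=2$ and $\tau=\sum\tau_ip_i$, and let $D_1,D_2$ act on a four-dimensional space $K$. We shall need definite pairs on $K$ which solve
\begin{equation}\label{eq:A}
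\pi_1\circ(D_1-\tau_1)+\pi_2\circ(D_2-\tau_2)=0\quad\text{on }\La^2K.\tag{A}
\end{equation}
Assume here that $D_1,D_2$ commute, with weights $w_1,\dots,w_4$. Regard the pair as the $P$-valued form $\pi=\pi_2p_1-\pi_1p_2$. For each $b\in\La^2K^*$, the form $\pi=b\circ(D-\tau)$ is a solution, which we call \emph{exact}. For a basis $k_i$ of $K$, put $\pi_{ij}=\pi(k_i,k_j)$. The pair is definite exactly when
\[Q=\pi_{12}\pi_{34}-\pi_{13}\pi_{24}+\pi_{14}\pi_{23}\in S^2P\]
is definite; for a complex basis this holds up to a constant factor. Put $\ell_{ij}=w_i+w_j-\tau$. If the $k_i$ are eigenvectors, then \eqref{eq:A} says that $\pi_{ij}$ is a multiple of $\ell_{ij}$ whenever $\ell_{ij}\neq0$. If $\ell_{ij}=0$, there is no condition on $\pi_{ij}$.

By the separation theorem, a subspace of $S^2P$ contains a definite element if and only if no non-zero positive semidefinite form $S$ on $P$ annihilates it. This holds in any dimension. We call such an $S$ \emph{blocking} if
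\[S(\ell_{12},\ell_{34})=S(\ell_{13},\ell_{24})=S(\ell_{14},\ell_{23})=0.\]

\begin{lemma}\label{le:block}
If at least two weights are real and no blocking form exists, then \eqref{eq:A} has a definite exact solution.
\end{lemma}
\begin{proof}
A commuting family can be conjugated arbitrarily close to its semisimple part, and definiteness is open. So we may assume that $D$ is semisimple. Exact solutions have $\pi_{ij}=b_{ij}\ell_{ij}$, with $b$ real and otherwise arbitrary. If all weights are real, or if $w_2=\bar w_1$ and $w_3,w_4$ are real, then $Q$ runs through all real elements of the span of the three products $\ell_{12}\ell_{34}$, $\ell_{13}\ell_{24}$, $\ell_{14}\ell_{23}$.
\end{proof}

\section{Classification Results}\label{sec:class}
\subsection{Existence}
\begin{proposition}\label{pr:nonsolv}
Every non-solvable seven-dimensional Lie algebra admits a cocalibrated $\G_2$-structure.
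\end{proposition}
\begin{proof}
Choose a three-dimensional simple subalgebra $\s$, with a basis such that $[x_0,x_1+ix_2]=i(x_1+ix_2)$. On $\g/\s$, the element $x_0$ is semisimple with imaginary eigenvalues. So it preserves a Euclidean metric, and hence the splitting $R:=\La^2(\g/\s)=R_+\op R_-$ into self-dual and anti-self-dual forms. It rotates $R_\pm$ with speeds $n_\pm$, say $n_+\ge n_-\ge0$.

We claim that $R_+$ has a basis $\pi_0,\pi_1,\pi_2$ with $\sum x_i\cdot\pi_i=0$. If $n_+=0$, then $\s$ acts trivially on $R$ and any basis will do. Otherwise, let $\pi_0$ span the axis of the rotation, and let $\pi_1-i\pi_2$ be an eigenvector for $in_+$. Since $i(n_++1)$ is not an eigenvalue on $R$, we have $(x_1+ix_2)\cdot(\pi_1-i\pi_2)=0$. Taking real parts proves the claim.

By Whitehead's lemma, $H_1(\s,R)=0$. So $\sum x_i\otimes\pi_i$ is the boundary of an element of $\La^2\s\otimes R$. Lift this element to $\Xi\in\La^2\s\wedge\La^2\g$. Then $\partial\Xi\equiv\pm\sum x_i\wedge\pi_i$ modulo $\La^2\s\wedge\g$. Lemma \ref{le:pos} (a) applies to $\partial\Xi$ and $W=\s^0$, and $\La^3\s$ consists of cycles.
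\end{proof}

\begin{proposition}\label{pr:R4}
Every solvable seven-dimensional Lie algebra with nilradical $\R^4$ admits a cocalibrated $\G_2$-structure.
\end{proposition}
\begin{proof}
Assume first that $\tf$ is Abelian and acts semisimply. Let $e^1,\dots,e^4$ be a complex eigenbasis, stable under conjugation, with weights $w_i$. Put $u_i=\tau-w_i$ and $u_{ij}=\tau-w_i-w_j$. Then $3\tau=\sum u_i$ and $u_{ij}=u_i+u_j-\tau$. The $u_i$ span $P\otimes\C$, so they satisfy a unique relation $\sum m_iu_i=0$.

We apply Lemma \ref{le:pos} (b) with $U=P$. For $0\ne\Theta\in\La^3\tf$, a suitable multiple of $\sum_i\partial(\Theta\wedge e_i)$ is a boundary with $j(e^i)=u_i$ and $q=0$. Here $w=\sum m_ie^i$. If $x\in\tf$ and $u_{ij}(x)=0$, then $x\wedge e_{ij}$ is a cycle, and it is a boundary if $u_{ij}\ne0$. Adding it changes $q$ by $xL_{ij}$, where $L_{ij}(\sum v_ku_k)=m_iv_j-m_jv_i$. So we are done unless there is a non-zero real semidefinite tensor $S:P^*\to P$ with
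\[S(L_{ij})\in\C u_{ij}\quad\text{for all }i,j.\]
We show that this forces $S=0$, according to the number of non-zero $m_i$.

\emph{Four.} A relation between $u_{12},u_{13},u_{23}$ implies $m_4=-\frac12\sum m_i$. The analogous equation cannot hold for all four indices, so we may assume that these three vectors are independent. As $m_3L_{12}-m_2L_{13}+m_1L_{23}=0$, the map $S$ kills $L_{12},L_{13},L_{23}$. Hence $S$ is a multiple of $u_4^2$. If $S\ne0$, each $u_{i4}=u_4-w_i$ is proportional to $u_4$. Then $w_1,w_2,w_3$ are collinear, which is impossible.

\emph{Three}, say $m_4=0$. Then $S(v_4)$ is a multiple of each of $u_{14},u_{24},u_{34}$. These have the same span as $w_1,w_2,w_3$, so $S(v_4)=0$. Thus $v_4$ vanishes on the image of $S$. For $i<j\le3$ we have $v_4(u_{ij})=-\frac13$, so $S(L_{ij})=0$ as well.

\emph{Two}, say $m_3=m_4=0$. Let $v,v_3,v_4$ be the coordinates in the basis $u_1,u_3,u_4$. If $u_1\ne u_2$, then $u_{1k},u_{2k}$ are independent for $k=3,4$. So $S(v_3)=S(v_4)=0$, and $S(v)=0$ follows as before. If $u_1=u_2$, then $S(v),S(v_3),S(v_4)$ are multiples of $4u_1-u_3-u_4$, $u_1+2u_3-u_4$ and $u_1-u_3+2u_4$, respectively. Symmetry gives $S(v,v)=4s$ and $S(v_3+v_4,v_3+v_4)=-2s$, where $S=0$ if $s=0$. Both arguments are real, so $s=0$.

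\emph{One}, say $u_1=0$. Now $\La^2\tf\wedge e_1$ consists of cycles, and we change $j(e^1)$ to $3\tau$. Then $w=e^1-e^2-e^3-e^4$. With the corresponding new $L_{ij}$, the $L_{1i}$ form a basis of $P^*$, and $L_{23}=\pm(L_{12}-L_{13})$. We have $S(L_{1i})\in\C w_i$. The plane spanned by $w_2,w_3,w_4$ does not contain $u_{23}=\tau+w_4$, so $S(L_{23})=0$. Thus $S(L_{12})=S(L_{13})\in\C w_2\cap\C w_3=0$, and likewise $S(L_{14})=0$.

It remains to drop the initial assumption. It can fail only if a weight is zero or repeated. This is then the only relation between the weights, so all $u_i$ and $u_{ij}$ are non-zero. On the Lie algebra $\g_0$ with Abelian semisimple $\tf$ and the same weights, the positive cycle found above therefore has the form $\partial\Xi+\kappa$ with $\kappa\in\La^3\n$. After a change of basis and a rescaling of $\n$, the bracket of $\g$ is arbitrarily close to that of $\g_0$. The same expression is then a positive cycle on $\g$.
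\end{proof}

\begin{lemma}\label{le:heis}
Let $\g$ have nilradical $\n=(0,0,0,0,12)$, and let $Z=\spa{e^1,\dots,e^4}$. Suppose that \eqref{eq:A} has a definite solution on $K=Z$ which is exact, or the sum of an exact solution and the pair induced by a cycle in $\tf\wedge\La^2\n$. Then $\g$ admits a cocalibrated $\G_2$-structure.
\end{lemma}
\begin{proof}
Let $\Theta\in\La^2\tf$ with $\Theta(p_1,p_2)=1$, and let $b\in\La^2\n$. The boundary $\partial(\Theta\wedge b)$ has $Y=b(e^{12})e_5$ and induces the exact pair $b\circ(D-\tau)$ on $Z$. After perturbing $b$, we may assume $b(e^{12})\ne0$. Since $B^3(\n)=e^{12}\wedge Z$, all elements of $e_5\wedge\La^2\n$ are cycles. So Lemma \ref{le:pos} (c) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:small}]
Since $\dim P\le\dim Z^1(\n)$, only the solvable case with $\n=\h_3\op\R$ remains. The weights $\alpha_1,\alpha_2,\beta$ on $Z^1(\n)$ are then independent. So $\g=\kf\op\rr$, where $\kf=\h_3\rtimes\R^2$ has the weights $\alpha_1,\alpha_2$ and $a=\alpha_1+\alpha_2$.

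Consider first $\kf\op\R^2$. The weights on $Z$ are $\alpha_1,\alpha_2,0,0$, and $\tau=2a$. A blocking form satisfies $S(a,a)=S(\alpha_1,\alpha_2)=0$, and so also $S(\alpha_1-\alpha_2,\alpha_1-\alpha_2)=0$. This forces $S=0$. By Lemmas \ref{le:block} and \ref{le:heis}, $\kf\op\R^2$ has a closed Hodge dual
\[\Psi=\sigma+y\wedge\rho+x\wedge\rho'+y\wedge x\wedge\omega,\]
where $x,y$ is a basis of $(\R^2)^*$. No form of positive degree on $\h_3$ has weight zero. Hence $H^3(\kf)=H^3(\R^2)=0$ and $\rho'=d\omega'$. If we put $dx=\epsilon\,y\wedge x$, the Lie algebra becomes $\kf\op\rr$, and $\Psi-\epsilon\,y\wedge x\wedge\omega'$ is closed. For small $\epsilon$ it is still a Hodge dual.
\end{proof}

\begin{proposition}\label{pr:fil}
Let $\g=\h\op\R$ or $\g=\kf\op\rr$, where $\h$ or $\kf$ is solvable with nilradical $A_{4,1}$. Then $\g$ admits a cocalibrated $\G_2$-structure.
\end{proposition}
\begin{proof}
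Here $\n=(0,0,12,13,0)$, with weights $\lambda,\beta,\lambda+\beta,2\lambda+\beta,\nu$. Assume first that $D$ is diagonal and $\tf$ is Abelian; for $\h\op\R$ this is automatic. There is $x\in\tf$ with $(\lambda+\beta)(x)=0\ne(\lambda+\nu)(x)$. Indeed, in the first case $\lambda,\beta$ are independent and $\nu=0$, and in the second case we take $x\in\rr$. Then
\[\phi=\partial(\Theta\wedge e_{12})+x\wedge e_{15},\qquad 0\ne\Theta\in\La^2\tf,\]
is a cycle vanishing on $U=P+\spa{e^1}$. Up to non-zero factors, $j(e^3)=e^1$ and $j(e^2)=\tau-\lambda-\beta$, while $j(e^5)$ spans $\ker x\subseteq P$. As $(\tau-\lambda-\beta)(x)=(\lambda+\nu)(x)\ne0$, the map $j$ is onto, with $w=e^4$.

For $x'\in\tf$, consider the cycles
\[\partial(x'\wedge e_{123})\in\pm x'\wedge e_{24}+\R e_{123},\qquad\partial(x'\wedge e_{135})\in\pm x'\wedge e_{45}+\R e_{135},\qquad e_{134}.\]
They leave $j$ unchanged and add to $q$ arbitrary elements of $S^2\tf\op\R e_1^2$. So $q$ can be made definite. Since $U^0$ is Abelian, Lemma \ref{le:pos} (b) gives a positive cycle.

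For $\kf\op\rr$ in general, $D$ is triangular, and rescaling the basis by an automorphism makes it nearly diagonal. Our cycle is a sum of a boundary, of $x\wedge e_{15}$ and of a cycle in $\La^3\n$. Each of these is a cycle for every $D$, so the result follows by openness.
\end{proof}

\subsection{Criteria and obstructions}
Let $\af$ be a five-dimensional Abelian ideal. Choose a basis of $\af^0$ with $dp_1=0$ and $dp_2=\lambda\,p_1\wedge p_2$, and write
\[d\alpha=p_1\wedge D_1\alpha+p_2\wedge D_2\alpha+c(\alpha)\,p_1\wedge p_2\qquad(\alpha\in\af^*).\]
Then $D_2D_1-D_1D_2=\lambda D_2$. With $\mu_i=\tr D_i$ we have $\tau_1=\mu_1+\lambda$ and $\tau_2=\mu_2$.

\begin{proposition}\label{pr:ab}
The Lie algebra $\g$ admits a cocalibrated $\G_2$-structure if and only if there are $0\ne Y\in\af$ with $Y\circ D_i=\mu_iY$ and a definite pair on $K=\ker Y\subseteq\af^*$ which satisfies \eqref{eq:A} and
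\begin{equation}\label{eq:B}
\textstyle\sum_i\pi_i\bigl(k,(D_i-\mu_i)v\bigr)+c(k)=0\quad\text{for all }k\in K\text{ with }D_1k=\lambda k,\ D_2k=0.\tag{B}
\end{equation}
Here $v\in\af^*$ is any element with $Y(v)=1$.
\end{proposition}
\begin{proof}
We use Lemma \ref{le:pos} (c) and the fact that $\La^3\af$ consists of cycles. The equation $\phi(\delta\xi)=0$ gives $Y\circ D_i=\mu_iY$ for $\xi\in\af^0\wedge\af^*$, and it gives \eqref{eq:A} for $\xi\in\La^2K$. For $\xi=k\wedge v$ it says that the left side of \eqref{eq:B} equals $-\pi_1((D_1-\lambda)k,v)-\pi_2(D_2k,v)$. The functionals $\pi_i(\cdot,v)$ on $K$ are free, so this equation is solvable exactly when \eqref{eq:B} holds.
\end{proof}

\begin{lemma}\label{le:types}
In this situation, let $T:=D_2$ be nilpotent. Write $D=D_1$, $\mu=\mu_1$ and $t=\tau_1$, and consider the Jordan type of $T$ on $K$.
\begin{enumerate}
\item For the types $(4)$ and $(2,2)$, equation \eqref{eq:A} has a definite solution.
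\item For the type $(3,1)$, let $m$ be the eigenvalue of $D$ on $TK/T^2K$. Then \eqref{eq:A} has a definite solution if $(t,m)\ne(0,0)$.
\item For the type $(2,1,1)$, put $\Pi=T(\La^2K)$. If \eqref{eq:A} has a definite solution, then $t$ is an eigenvalue of $D$ on $\Pi$, or $t=0$ and $D$ is trace-free on $\ker(T|_K)/TK$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $D$ is trace-free on $K$. For $b,\eta\in\La^2K^*$ with $\eta\circ T=0$, the pair $\pi_1=b\circ T$, $\pi_2=\eta-b\circ(D-\mu)$ solves \eqref{eq:A}.

(a) It suffices to find a definite pair $b\circ T,\eta$, since we may then scale $\eta$ up. Let $k^i$ be dual to a basis $k_i$. If $Tk_{i+1}=k_i$, take $b\circ T=k^{13}+k^{24}$ and $\eta=k^{14}-k^{23}$. If $Tk_3=k_1$ and $Tk_4=k_2$, exchange these two forms.

(b) Take a basis $k_1,k_2,k_3,f$ with $Tk_{i+1}=k_i$ and $Tf=0$. The kernel of $T$ on $\La^2K$ is $\spa{k_1\wedge f,k_1\wedge k_2}$, and $D$ has the eigenvalues $\mp2m-\lambda$ on it. So $D\neq\mu$ there. For generic $b$, the form $\pi_1$ is non-degenerate and $\pi_2$ is non-zero on this kernel. The possible $\eta$ form an isotropic plane, whose orthogonal complement consists of the forms vanishing on the kernel. Hence $\pi_1\wedge\pi_2$ is independent of $\eta$, while $\pi_2^2$ is a non-constant affine function of $\eta$. A suitable $\eta$ makes the pair definite.

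(c) Take a basis $k_1=Tk_2,\,k_2,\,f,\,f'$ with $Tf=Tf'=0$. Then $\Pi=k_1\wedge\spa{f,f'}$, and $\pi_1\circ(D-t)$ vanishes on $\Pi+\spa{k_1\wedge k_2,f\wedge f'}$. If $t$ is not an eigenvalue on $\Pi$, then $\pi_1|_\Pi=0$. So $\pi_1$ is non-zero on both $k_1\wedge k_2$ and $f\wedge f'$. Modulo $\Pi$ these are eigenvectors with opposite eigenvalues, and both eigenvalues must equal $t$.
\end{proof}

Now let the nilradical $\n$ be six-dimensional, with $P=\spa\theta$, $t=\tr D$ and $\Delta=D-t$. Let $\omega$ and $\gamma$ be the restrictions of $\theta\hook\phi$ and $\phi$ to $\n^*$. Then $\phi$ is a cycle exactly when
\begin{equation}\label{eq:cyc}
\omega|_{B^2(\n)}=0,\qquad\gamma(d_\n\xi)=-\omega(\Delta\xi)\quad(\xi\in\La^2\n^*).
\end{equation}
Thus $\omega$ belongs to a cycle if and only if it vanishes on $B^2(\n)+\Delta Z^2(\n)$. We call such $\omega$ \emph{admissible}. A cocalibrated $\G_2$-structure requires a non-degenerate admissible $\omega$.

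\begin{lemma}\label{le:six}
Let $E=\spa{e^1,e^2}$ be the annihilator of an Abelian subalgebra of $\n$. Let $\omega,\gamma$ satisfy \eqref{eq:cyc}, with $\omega$ non-degenerate and $\omega(e^{12})=0$. Assume that $\gamma(e^1,e^2,\cdot)$ is non-zero on the $\omega$-orthogonal space $E^\perp$, with kernel $E+\spa w$. For $v\in\n^*$ put
\[x_1=-\omega(e^2,v),\qquad x_2=\omega(e^1,v),\qquad u=x_1e^1+x_2e^2.\]
Suppose that $\kappa,\kappa'\in\La^3\n$ vanish on $B^3(\n)+e^{12}\wedge\n^*$, and that for some numbering $\{i,k\}=\{1,2\}$:
\begin{itemize}
\item $\kappa(u,w,v)$ is a non-zero multiple of $x_i^2$;
\item $\kappa'(u,w,v)$ is a non-zero multiple of $x_k^2$ modulo $x_i$.
\end{itemize}
Then $\g$ admits a cocalibrated $\G_2$-structure.
\end{lemma}
\begin{proof}
Apply Lemma \ref{le:pos} (b) to $U=\spa{\theta,e^1,e^2}$. We have $j(v)=\gamma(e^1,e^2,v)\theta+u$, so $j$ is onto with kernel $\spa w$. Moreover $q(\theta)\ne0$, since $\omega$ is non-degenerate on $E^\perp/E$. The cycles $\kappa,\kappa'$ change neither $j$ nor $q(\theta)$. Adding a multiple of $\kappa'$ makes $q$ definite on the plane $x_i=0$. Adding a multiple of $\kappa$ then makes it definite on $U$.
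\end{proof}

\subsection{$\g=\h\op\R$, $\h$ with five-dimensional nilradical}
From now on, $\g$ is as in Theorem \ref{th:main}. It has a summand $\R$ or $\rr$, and by Theorem \ref{th:small} we may assume that its nilradical has dimension five or six. In particular, $\g$ is solvable.

In this subsection we prove part (b). We have $\n^*=\m^*\op\spa{e^6}$ with $De^6=0$, and $D$ is not nilpotent. The case $\m=\R^5$ is \cite[Theorem 1.1]{F1}.

\medskip\noindent\textbf{The nilradical $(0,0,0,0,12)$.}
Put $E=\spa{e^1,e^2}$ and $Z=Z^1$, and write $De^5=ae^5+v$ with $v\in Z$. The trace of $D$ on $Z$ is $t-a$. Let $\pi=\omega|_Z$, $X=\omega(\cdot,e^6)|_Z$ and $\zeta=\omega(\cdot,e^5)$. Since $Z^2(\n)=\La^2(Z+\spa{e^6})+E\wedge e^5$, admissibility means
\begin{gather*}
\pi(e^{12})=0,\qquad\pi\circ(D-t)=0,\qquad X\circ(D-t)=0,\\
\zeta((A+a-t)e)+\pi(e,v)=0\quad(e\in E).
\end{gather*}
The last equation can be solved for $\zeta$ if and only if
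\begin{equation}\label{eq:dag}
\pi(e,v)=0\quad\text{whenever }Ae=(t-a)e.
\end{equation}
The form $\omega$ is non-degenerate exactly when its restriction to $Z+\spa{e^6}$ has a one-dimensional kernel $\spa r$ and $\zeta(r)\ne0$.

As $B^3(\n)\subseteq e^{12}\wedge\n^*$, trivectors $\kappa,\kappa'$ as in Lemma \ref{le:six} always exist. If $r\notin E$, then $\zeta(r)$ is free, and some element of $E^\perp$ involves $e^5$. Since $\gamma(e^{125})$ is also free, the lemma applies. So for $r\notin E$ we only have to find $\pi$ and $X$.

\emph{Case $\pi^2\ne0$.} Here $r\notin E$, and $t-a=2t$. So $D+a/2$ lies in $\mathfrak{sp}(Z,\pi)$ and $E$ is Lagrangian. This gives the two similarities in condition (1) of Table \ref{tab:five}.

Conversely, assume these similarities and put $A_0=A+a/2$. If $A_0$ and $-A_0$ have no common eigenvalue, then $E$ has an invariant complement, which is dual to $E$ for $D+a/2$. If $A_0$ has the eigenvalues $0,s$, let $\pi$ be the sum of area forms on the generalized kernel of $D+a/2$ and on the sum of its other eigenspaces. If $A_0$ has the eigenvalues $\pm s$, then $a=0$ and $D|_Z=A\otimes1+1\otimes N$ on $E\otimes\R^2$ with $N$ nilpotent. Here we take the tensor product of an $A$-invariant symmetric form and an area form. In each case we obtain $\pi$, and we put $X=0$.

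Condition \eqref{eq:dag} is empty unless $-2a$ is an eigenvalue of $A$, that is, unless $(\alpha_1,\alpha_2)\propto(-2,3)$. Then $B$ has the eigenvalues $a,-4a$, and \eqref{eq:dag} says that $v$ has no component of eigenvalue $a$. This is condition (1).

\emph{Case $\pi^2=0$.} Then $M=\ker\pi$ is an invariant plane which meets $E$, and $X|_M\ne0$. The trace on $Z/M$ is $t$. So $D$ has the eigenvalue $t$ on $M/\spa r$ and the eigenvalue $-a-t$ on $r$.

Let $r\notin E$. Then $M=\spa{e,r}$, where $e\in E$ is an eigenvector with $X(e)\ne0$, say for $\alpha_1=t$. It follows that $(\beta_1,\beta_2)=(\alpha_1-\alpha_2,-2\alpha_1-\alpha_2)$. Conversely, assume this equation. We need an eigenvector $e\in E$ for $\alpha_1$ which is not in $(D-\alpha_1)Z$, and an eigenvector $r\notin E$ for $\beta_2$; then $\pi$ is an area form on $Z/\spa{e,r}$. These vectors exist unless $\alpha_2\in\{\alpha_1,0,-\alpha_1,-3\alpha_1\}$. In the four special cases there is one double eigenvalue on $Z$, and they exist exactly when $D|_Z$ is semisimple. Condition \eqref{eq:dag} is automatic unless $\alpha_2=0$, where it says $v\in E+\spa r$. Inner derivations change $v$ by arbitrary elements of $E$, so we obtain condition (2).

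Let $r\in E$. The equation for $\zeta$ with $e=r$ gives $2t\,\zeta(r)=0$, so $t=0$. If $a=0$, then $B$ is invertible and $M=E$. The independent functionals $X|_E$ and $\zeta|_E$ vanish on $AE$, so $A=0$. Then $\h_3$ is a direct summand, which we have excluded. If $a\ne0$, we may normalize to $D=\mathrm{diag}(1,-2,0,2,-1)$ on $\m^*$. This is condition (3). The form $\omega=e_{15}+e_{24}+e_{35}+e_{36}$ is admissible, with $e^3\in E^\perp$ and $\gamma(e^{123})\ne0$. So Lemma \ref{le:six} applies.

\medskip\noindent\textbf{The nilradical $\h_5$.}
Put $H=Z^1$ and $\Omega=de^5$. After adding an inner derivation, $De^5=2\sigma e^5$ and $D|_H=\sigma+A$, with $A$ symplectic. Then $t=6\sigma$. A non-degenerate $\omega$ has rank four on $H+\spa{e^6}$. So $\pi=\omega|_H$ and $X=\omega(\cdot,e^6)|_H$ satisfy $\pi^2\ne0$ or $X\wedge\pi\ne0$. Admissibility means $\pi(\Omega)=0$, $\pi\circ A=4\sigma\pi$ and $X\circ A=5\sigma X$.

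Let $\sigma=1$. As $\tr A=0$, we have $\pi^2=0$, so $X\wedge\pi$ is an eigenvector for $9$. Thus $A$ has the eigenvalues $\pm5,\pm9$. For this $D$, Table \ref{tab:data} gives the data required in Lemma \ref{le:six}.

Let $\sigma=0$. Via $\Omega$, the form $\pi$ corresponds to a trace-free self-adjoint map $J$ commuting with $A$, and $J^2$ is a scalar. Suppose that $A$ has a non-trivial Jordan block with non-zero eigenvalue. Then $A$ is invertible, so $X=0$ and $J$ must be invertible. The eigenspaces of $J$ split $H\otimes\C$ into two invariant symplectic planes. This makes $A$ semisimple, a contradiction.

Suppose that there is no such block, and let $\pm s_1,\pm s_2$ be the eigenvalues of $A$. If $s_1^2\ne s_2^2$, take $J=A^2-\frac14\tr A^2$. Otherwise $H$ is an orthogonal sum of two invariant symplectic planes, and we take $J=\pm1$ on them. In both cases $\pi$ is non-degenerate. The hyperplane of two-forms vanishing on $\Omega$ has signature $(2,3)$ up to sign. So there is a definite triple $\pi,\pi',\pi''$ with $\pi'(\Omega)=0$. Then $\omega=\pi$ and $\gamma=e_6\wedge\pi'+e_5\wedge\pi''$ satisfy \eqref{eq:cyc}. Lemma \ref{le:pos} (a) applies with $W=H$, since $H^0$ is Abelian and $\tau=0$.

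\medskip\noindent\textbf{The nilradicals $(0,0,12,13,0)$, $(0,0,0,12,13)$ and $(0,0,12,13,14)$.}
Here $\af=\spa{e_2,\dots,e_6}$ is an Abelian ideal. We apply Proposition \ref{pr:ab} and Lemma \ref{le:types} with $p_1=\theta$, $p_2=e^1$ and $d_\n\alpha=e^1\wedge T\alpha$. The functional $Y$ has to vanish on $\im T$. One with $Y(e^6)\ne0$ exists exactly when $\mu=0$. In that case we may take $v\in\spa{e^6}$, and \eqref{eq:B} becomes the condition
\begin{equation}\label{eq:star}
e^1\notin(D-\lambda)Z^1.\tag{$*$}
\end{equation}

\emph{$\m=(0,0,12,13,14)$.} Here $\mu=6\lambda+4\beta$. If $Y(e^6)\ne0$, then $(\lambda,\beta)\propto(2,-3)$, the type is $(4)$, and \eqref{eq:star} holds. Otherwise $Y$ is a multiple of $e_5$, so $\mu=3\lambda+\beta$ and $(\lambda,\beta)\propto(1,-1)$. The type is $(3,1)$ with $t=3\lambda\ne0$, and \eqref{eq:B} is empty. So both cases give a structure.

\emph{$\m=(0,0,0,12,13)$.} Here $\mu=2(\lambda+\alpha_1+\alpha_2)$. If $Y(e^6)\ne0$, the type is $(2,2)$, and the conditions are $\mu=0$ and \eqref{eq:star}. If $Y(e^6)=0$, the type is $(2,1,1)$. Let $\alpha_1$ be the eigenvalue on $TK$. Then $\mu=\lambda+\alpha_2$, so $\lambda+2\alpha_1+\alpha_2=0$ and $t=2\lambda+\alpha_2$. Lemma \ref{le:types} (c) requires $t\in\{\alpha_1,\alpha_1+\alpha_2\}$ or $t=\alpha_2=0$. The last option makes $D$ nilpotent. The other two give $(\lambda,\alpha_1,\alpha_2)\propto(3,1,-5)$ and $(1,2,-5)$, for which existence is shown below.

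\emph{$\m=(0,0,12,13,0)$.} Here $\mu=3\lambda+3\beta+\nu$, and there are three cases.

If $Y(e^6)\ne0$, the type is $(3,1)$, with $m=\lambda+\beta$ and $t=\lambda$. These cannot both vanish, as $D$ is not nilpotent. We obtain condition (1).

If $Y(e^6)=0\ne Y(e^5)$, then $\mu=\nu$, so $m=\lambda+\beta=0$ and $t=\lambda+\nu$. Such a $Y$ exists exactly when, in addition, $D$ is semisimple on $\m^*/\spa{e^1,e^2,e^3}$. The type is $(3,1)$. Condition \eqref{eq:B} is empty if $\lambda\ne0$, and it says $De^2=0$ in $\m^*$ if $\lambda=0$. So for $t\ne0$ we obtain condition (2). Suppose $t=0$. Then $D=-\lambda\ne0$ on the plane $\Pi=\spa{e^{23},e^{26}}\subseteq\La^2K$, so \eqref{eq:A} gives $\pi_1|_\Pi=0$. The space $e^2\wedge K+\spa{e^{36}}$ is mapped onto $\Pi$ by $T$ and into $\Pi$ by $D$. So \eqref{eq:A} also gives $\pi_2|_\Pi=0$. Then $e^2\hook\pi_1$ and $e^2\hook\pi_2$ are proportional, and the pair is not definite.

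If $Y$ is a multiple of $e_4$, then $\lambda+2\beta+\nu=0$ and $t=3\lambda+\beta$, and the type is $(2,1,1)$. Lemma \ref{le:types} (c) requires $t\in\{\beta,\beta+\nu\}$, as $t=\nu=0$ makes $D$ nilpotent. So $(\lambda,\beta,\nu)\propto(0,1,-2)$ or $(1,-2,3)$. The second triple already satisfies condition (1).

It remains to prove existence for the triples $(3,1,-5)$, $(1,2,-5)$ and $(0,1,-2)$. In the notation of the proof of Lemma \ref{le:types} (c), we may assume that $D$ is diagonal on $K$ and that $k_1\wedge f$ has the eigenvalue $t$. In the last case this may require adding an inner derivation. Let $\pi_1(k_1,f)=\pi_1(k_2,f')=1$, with all other components zero. Then \eqref{eq:A} only prescribes $\pi_2|_\Pi$. Condition \eqref{eq:B} is empty in the first two cases, and in the last it only prescribes $\pi_2(f,k_2)$, where $f=e^6$. The values $\pi_2(k_1,k_2)$ and $\pi_2(f,f')$ remain free. They change $\pi_2^2$ arbitrarily without changing $\pi_1\wedge\pi_2$, so the pair can be made definite.

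\medskip\noindent\textbf{The nilradical $(0,0,0,12,14+23)$.}
Here $t=6\lambda+3\beta$. A non-degenerate $\omega$ vanishes neither on $\La^2\spa{e^1,e^2,e^3,e^6}$ nor on $\spa{e^1,e^2}\wedge\spa{e^1,e^2,e^3,e^4,e^6}$. Both are invariant subspaces of $Z^2(\n)$, and an admissible $\omega$ vanishes on $e^{12}$. So $t$ is an eigenvalue on both spaces modulo $e^{12}$. The eigenvalues are $3\lambda,2\lambda+\beta,\lambda,\beta$, together with $2\lambda$ on the first space and $\lambda+2\beta$ on the second. This leaves $(\lambda,\beta)\propto(1,-1),(1,-2),(3,-5),(1,-3)$.

In these cases the eigenvalues on $\m^*$ are distinct, except that $e^1$ and $e^5$ share an eigenvalue for $(1,-1)$. The corresponding off-diagonal entry is inner. So we may assume that $D$ is diagonal, and Table \ref{tab:data} gives the data for Lemma \ref{le:six}.

\medskip\noindent\textbf{The nilradicals $(0,0,12,13,23)$ and $(0,0,12,13,14+23)$.}
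Put $b=e_{126}-e_{123}$. For every $D$, the forms
\[\omega=b\circ d_\n=e_{15}-e_{24}+e_{36},\qquad\gamma=-b\circ\Delta\]
satisfy \eqref{eq:cyc}. We have $E^\perp=\spa{e^1,e^2,e^3,e^6}$, and $\gamma(e^{123})\ne0$ provided that
\begin{equation}\label{eq:tr}
t\ne\tr D|_{\spa{e^1,e^2,e^3}}.
\end{equation}
Then $w\in e^6+\spa{e^3}$. Lemma \ref{le:six} applies with $\kappa=e_{256}$, and with $\kappa'=e_{146}$ for the first nilradical and $\kappa'=e_{146}-e_{236}$ for the second. For the second nilradical, \eqref{eq:tr} reads $15\lambda\ne6\lambda$, which always holds. For the first it reads $5a\ne2a$.

Consider the first nilradical with $a=0$, so that $A$ is invertible. An admissible $\omega$ vanishes on $\La^2\spa{e^1,e^2,e^3}+E\wedge e^6$. This space contains $De^{36}$ and $D(e^{24}-e^{15})$, so \eqref{eq:cyc} gives $\gamma(e^{126})=\gamma(e^{123})=0$. For $U=\spa{\theta,e^1,e^2}$, the map $j$ therefore kills $e^3$ and $e^6$. By Lemma \ref{le:pos} (b), no cycle is positive. This proves part (b).

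\subsection{$\g=\h\op\R$, $\h$ with four-dimensional nilradical}
Here we prove part (c). The case $\m=A_{4,1}$ is Proposition \ref{pr:fil}.

\medskip\noindent\textbf{$\m=\R^4$, $\h$ unimodular.}
We use Proposition \ref{pr:ab} with $\af=\n$ and $\n^*=\m^*\op\spa{e^5}$. If no weight of $\m^*$ is zero, take $Y=e_5$; then \eqref{eq:B} is empty. A zero weight is simple, because the weights span $P\otimes\C$ and have sum zero. If it occurs, let $Y$ be the projection of $\m^*$ onto its weight space, with $Y(e^5)=0$. Then \eqref{eq:B} only concerns $k=e^5$, and it holds. In both cases $K$ has the same weights as $\m^*$. The products in the definition of a blocking form are $-\chi_i^2$, where the $\chi_i=w_i+w_4$, $i\le3$, span $P\otimes\C$.

Let $w_3,w_4$ be real. Then $\chi_3\ne0$, since otherwise $\h$ is a sum of two three-dimensional Lie algebras. So a blocking form has rank one, and its kernel contains all the $\chi_i$. This is impossible, and Lemma \ref{le:block} applies.

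Otherwise $w_1=\bar w_2=x+iy$ and $w_3=\bar w_4=-x+iy'$. We have $x\ne0$, since again $\h$ would split. After exchanging $w_3$ and $w_4$ if necessary, $x$ and $y+y'$ are independent. The solution
\[\pi_{12}=\pi_{34}=ix,\qquad\pi_{13}=\pi_{24}=y+y',\qquad\pi_{14}=\pi_{23}=0\]
has $Q=-x^2-(y+y')^2$, which is definite.

\medskip\noindent\textbf{$\m=\R^4$, $\h$ not unimodular.}
Now $Y(e^5)=0$, and $Y$ exists exactly when one weight equals $\tau$. So let $w_4=\tau$ and $w_1+w_2+w_3=0$. The weights of $K$ are $0,w_1,w_2,w_3$.

Suppose that some $w_i$ vanishes, with weight vector $k\in\m^*$. Then the weights of $\m^*$ are distinct, and \eqref{eq:B} forces $c(k)=0$. This makes $\h$ the sum of $\R$, $\rr$ and a three-dimensional Lie algebra, which is excluded. So all $w_i$ are non-zero, and \eqref{eq:B} only concerns $k=e^5$. Exact solutions satisfy it, because $D_1$ and $D_2$ commute.

The three products are $\tau^2-w_i^2$. A blocking form therefore has $S(w_i,w_i)=S(\tau,\tau)=:s$ and $S(w_i,w_k)=-s/2$ for $i\ne k$. If $s=0$, then $S=0$. If $s>0$, then $w_1,w_2$ are independent, and they are real because $S(w,\bar w)\ge0$. So a blocking form exists exactly when $\tau=pw_1+qw_2$ with $w_1,w_2$ real and independent and $p^2-pq+q^2=1$. In all other cases Lemma \ref{le:block} gives a structure.

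Assume that $S$ exists. It is definite and unique up to scale, and $D$ is diagonal on $K$. If $\tau\ne\pm w_i$ for all $i$, no $\ell_{ij}$ vanishes. Then $S$ annihilates $Q$ for every solution, and there is no structure.

Let $\tau=\pm w_1$. Then $Q$ ranges over $\tau P+\spa{\tau^2-w_2^2,\tau^2-w_3^2}$. If $D$ is semisimple on $\m^*$, then \eqref{eq:B} holds. Since $S(\tau,\tau)\ne0$, some $Q$ is definite. Otherwise $\tau=w_1$, and $(D-\tau)v=\nu\otimes k_1$ with $0\ne\nu\in P$ and $k_1$ of weight $w_1$. Condition \eqref{eq:B} says $\pi(e^5,k_1)\in\R\nu$, which replaces $\tau P$ by $\R\tau\nu$. So some $Q$ is definite exactly when $S(w_1,\nu)\ne0$, that is, when $\nu\notin\R(w_2-w_3)$. This proves (ii).

\medskip\noindent\textbf{$\m=\h_3\op\R$.}
We use Lemma \ref{le:heis}, with $e_4$ spanning the summand $\R$ of $\g$. The weights on $Z$ are $\alpha_1,\alpha_2,\beta,0$. Put $a=\alpha_1+\alpha_2$ and $s=\alpha_1-\alpha_2$; the latter is real or imaginary. Then $\tau=2a+\beta$ and
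\[\ell_{12}=-a-\beta,\qquad\ell_{34}=-2a,\qquad\ell_{i3}=\alpha_i-2a,\qquad\ell_{i4}=\alpha_i-\tau\quad(i=1,2).\]
The three products have the same span as $a(a+\beta)$, $s\beta$ and $3a^2-s^2$. If no blocking form exists, Lemma \ref{le:block} gives a structure. So let $S$ be blocking.

\emph{Case $S(a,a)=0$.} Then $a$ and $s$ lie in the kernel of $S$. So $\alpha_1,\alpha_2\in\C\theta$ for a real $\theta$, and $\theta,\beta$ is a basis of $P$. We show that a structure exists.

If $a=0$, then $\ell_{34}=0$ and $\tf\wedge e_{34}$ consists of cycles. So $Q$ ranges over a space containing $\beta P$ and $\ell_{13}\ell_{24}+\ell_{14}\ell_{23}=2\alpha_1\alpha_2$, and hence a definite form.

Let $a\ne0$, and choose a basis $x,x'$ of $\tf$ dual to $\beta,\theta$. The weight decomposition gives $\m=\h_3\op\spa{e_3}$. Suppose that $x$ acts trivially on $E=\spa{e^1,e^2}$. Then it acts on $\h_3$ by an inner derivation, and we may modify it to centralize $\h_3$. The centralizer of $\h_3$ is an ideal, so $[x',x]\in\spa{e_3,e_5}$. Adding a multiple of $e_3$ to $x'$ and a multiple of $e_5$ to $x$ makes this bracket zero. Then $\spa{x,e_3}\op\R$ is a three-dimensional summand of $\g$, which is excluded.

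Hence $\alpha_1=\alpha_2=:\alpha$ and $D|_E=\alpha+\nu\otimes N$, where $N\ne0$ is nilpotent and $\nu\notin\R\alpha$. Let $b_3,b_4$ be the restrictions of $b(\cdot,e^3)$ and $b(\cdot,e^4)$ to $E$. These components contribute
\[\pm\bigl(3\alpha(3\alpha+\beta)\,b_3\wedge b_4-\nu\beta\,(b_3\circ N)\wedge b_4\bigr)(e^1,e^2)\]
to the form $Q$ of the exact solution, and the two coefficients are arbitrary. The remaining components contribute arbitrary multiples of $\alpha(2\alpha+\beta)$. These three forms span $S^2P$, so some $Q$ is definite.

\emph{Case $S(a,a)=1$.} Then $S(s,s)=3$, so $s$ is real. If $S$ had rank one, or if $a,s$ were dependent, then $S(s,\beta)=0$ would imply $S(a,\beta)=0$. This contradicts $S(a,a+\beta)=0$. So $S$ is definite and $\beta=pa+qs$. With $c=S(a,s)$, the conditions on $S$ are
\[pc+3q=0,\qquad1+p+qc=0,\qquad c^2<3.\]
They are solvable exactly when $p^2+p=3q^2$ and $p\le-1$. The weights of $\m^*$ are then distinct and non-zero, so $D$ is diagonal. Moreover, $\tau=(p+2)a+qs$ is a weight on $Z$ only if $p=-\frac32$.

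Let $p=-\frac32$, say $\tau=\alpha_1$. Then $\tf\wedge e_{14}$ consists of cycles, so the multiples $\ell_{23}P$ occur in $Q$ as well. No definite $S$ annihilates them, and Lemma \ref{le:heis} gives a structure.

Let $p\ne-\frac32$, and let $\phi$ be a positive cycle. Evaluating $\phi\circ\delta=0$ on $P\wedge Z$ gives $Y\circ(D-\tau)=0$ on $Z$. So $Y\in\spa{e_5}$ and $K=Z$. Evaluating it on $\La^2Z$ gives \eqref{eq:A}, and on $P\wedge e^5$ it gives $\pi_{12}\in\R\ell_{12}$. All other $\ell_{ij}$ are non-zero. Hence $S$ annihilates $Q$, a contradiction. This proves part (c).

\subsection{$\g=\kf\op\rr$}
Finally we prove part (d). Since $\g$ has no three-dimensional summand, $\kf$ is indecomposable. For almost Abelian $\kf$, \cite[Theorem 3.12]{F2} states that a structure exists exactly when $\kf$ is unimodular and is not $\R^5$, $\h_3\op\R^2$ or $\R^4\rtimes\R$ with $D=\mathrm{diag}(1,1,1,-3)$. This covers (ii) and the nilpotent algebras $(0,0,0,12,13)$ and $(0,0,12,13,14)$. Part (iv) is Proposition \ref{pr:fil}.

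For the other nilpotent $\kf$, we have $\n=\kf\op\R$ and $D=\mathrm{diag}(0,0,0,0,0,1)$. Then \eqref{eq:tr} holds, so the construction given there applies to $(0,0,12,13,23)$ and $(0,0,12,13,14+23)$. The algebra $(0,0,0,12,14+23)$ is in Table \ref{tab:data}. For $\h_5$, an admissible $\omega$ vanishes on $\La^2\spa{e^1,\dots,e^4}$ and is therefore degenerate.

Let $\m=\h_3\op\R$. Write $\m^*=Z^1\op\spa{e^5}$, with $Z^1=\spa{e^1,e^2,e^3}$ and $d_\m e^5=e^{12}$. Let $p_1$ span the annihilator of $\m$ in $\kf^*$, and let $\rr^*=\spa{p_2,e^4}$ with $de^4=p_2\wedge e^4$. Put $t=\tr D$, so that $\tau=tp_1+p_2$. With $\pi_i=p_i\hook\phi$, the form $\phi$ is a cycle if and only if
\begin{gather*}
t\,Y(e^4)=0,\qquad Y(\alpha)=\pi_1(d_\m\alpha),\qquad\pi_1((D-t)\alpha,e^4)=-\phi(d_\m\alpha\wedge e^4),\\
\pi_2(\xi)=\pi_1((D-t)\xi)+\phi(d_\m\xi)
\end{gather*}
for all $\alpha\in\m^*$ and $\xi\in\La^2\m^*$. In particular, $\pi_1|_{\m^*}$ and $\pi_2(\cdot,e^4)$ are free.

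Let $t\ne0$. Then $Y=\pi_1(e^{12})e_5$. For a positive cycle, $\pi_1$ is non-degenerate on $K=\spa{e^1,\dots,e^4}$. So $\pi_1(\cdot,e^4)$ is a non-zero functional on $Z^1$ which vanishes on $(D-t)Z^1$. Hence $t$ is an eigenvalue on $Z^1$.

Conversely, let $t$ be zero or an eigenvalue on $Z^1$, and impose $\pi_1(e^{12})=1$. If $t\ne0$, put $k=e^4$. If $t=0$, choose $Y=e_4+e_5$ and put $k=e^4-e^5$. In both cases $K=Z^1\op\spa k$. We can choose $\zeta_1=\pi_1(\cdot,k)|_{Z^1}$ non-zero, and $\zeta_2=\pi_2(\cdot,k)|_{Z^1}$ is arbitrary.

Write $\pi_i|_{Z^1}=r_i\hook e_{123}$. The equation for $\pi_2$ says $r_2=(\tr D|_{Z^1}-t-D)r_1$. The map $D|_{Z^1}$ is not a scalar $\alpha$, since then $t=5\alpha$ would be neither zero nor an eigenvalue. So for generic $r_1$, the vectors $r_1,r_2$ are independent and $\zeta_1(r_1)\ne0$. The Gram matrix of the pair is proportional to $(\zeta_i(r_j)+\zeta_j(r_i))$, and a suitable $\zeta_2$ makes it definite.

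Complete the pair to a definite triple by $\pi_3$. Subtracting a multiple of $\pi_1$, we may assume $\pi_3(e^{12})=0$. Then $Y\wedge\pi_3$ vanishes on $B^3(\n)\subseteq e^{12}\wedge\n^*$, so it is a cycle, and Lemma \ref{le:pos} (c) applies. This completes the proof of Theorem \ref{th:main}.\qed

\section*{Appendix}
Table \ref{tab:five} lists the five-dimensional nilpotent Lie algebras, the shape of $D$ and the condition in Theorem \ref{th:main} (b). The signs $\sim$ and $\propto$ denote similarity and proportionality. We call $D$ \emph{reduced} if it is semisimple after adding an inner derivation. Eigenvalues of a two-dimensional block may be taken in either order. Condition \eqref{eq:star} is $e^1\notin(D-\lambda)Z^1$.

{\small\renewcommand{\arraystretch}{1.35}
\begin{longtable}{p{3.2cm}p{4.7cm}p{6.8cm}}
\caption{Five-dimensional nilradicals}\label{tab:five}\\\hline
$\m$ & Shape of $D$ & Condition\\\hline\endhead
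$\R^5$ & arbitrary & $D\op0$ is similar to an element of $\mathfrak{sp}(6,\R)$.\\\hline
$(0,0,0,0,12)$ & $A$ on $\spa{e^1,e^2}$, with eigenvalues $\alpha_1,\alpha_2$ and trace $a$; $B$ on $Z^1/\spa{e^1,e^2}$, with eigenvalues $\beta_1,\beta_2$ &
(1) $B\sim-a-A$ and $D|_{Z^1}\sim-a-D|_{Z^1}$, with $D$ reduced if $(\alpha_1,\alpha_2)\propto(-2,3)$; or\newline
(2) $(\beta_1,\beta_2)=(\alpha_1-\alpha_2,-2\alpha_1-\alpha_2)$, with $D$ reduced if $\alpha_2\in\{\alpha_1,0,-\alpha_1,-3\alpha_1\}$; or\newline
(3) $(\alpha_1,\alpha_2,\beta_1,\beta_2)\propto(1,-2,0,2)$.\\\hline
$\h_5=$\newline$(0,0,0,0,14+23)$ & conformally symplectic on $Z^1$ & $\tr D=0$, and $D|_{Z^1}$ has no non-trivial Jordan block with non-zero eigenvalue; or the eigenvalues on $Z^1$ are $\propto(3,-4,5,-2)$.\\\hline
$(0,0,12,13,0)$ & triangular in the order $e^1,e^2,e^5,e^3,e^4$, with diagonal $\lambda$, $\beta$, $\nu$, $\lambda+\beta$, $2\lambda+\beta$ &
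(1) $3\lambda+3\beta+\nu=0$ and \eqref{eq:star}; or\newline
(2) $\lambda+\beta=0\ne\lambda+\nu$, and $D$ is semisimple on $\spa{e^1,e^2}$ and on $\m^*/\spa{e^1,e^2,e^3}$; or\newline
(3) $(\lambda,\beta,\nu)\propto(0,1,-2)$.\\\hline
$(0,0,0,12,13)$ & $De^1=\lambda e^1$; eigenvalues $\alpha_i$ on $Z^1/\spa{e^1}$ and $\lambda+\alpha_i$ on $\m^*/Z^1$ & $\lambda+\alpha_1+\alpha_2=0$ and \eqref{eq:star}; or\newline $(\lambda,\alpha_1,\alpha_2)\propto(3,1,-5)$ or $(1,2,-5)$.\\\hline
$(0,0,12,13,14)$ & triangular, with diagonal $\lambda$, $\beta$, $\lambda+\beta$, $2\lambda+\beta$, $3\lambda+\beta$ & $(\lambda,\beta)\propto(1,-1)$ or $(2,-3)$.\\\hline
$(0,0,0,12,14+23)$ & triangular, with diagonal $\lambda$, $\beta$, $2\lambda$, $\lambda+\beta$, $2\lambda+\beta$ & $(\lambda,\beta)\propto(1,-1)$, $(1,-2)$, $(1,-3)$ or $(3,-5)$.\\\hline
$(0,0,12,13,23)$ & block triangular, with blocks $A$, $a$, $A+a$, where $a=\tr A$ & $\tr D\ne0$.\\\hline
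$(0,0,12,13,14+23)$ & triangular, with diagonal $\lambda,2\lambda,3\lambda,4\lambda,5\lambda$ & none\\\hline
\end{longtable}}

Table \ref{tab:data} contains the data for Lemma \ref{le:six}. The first five rows belong to $\n=(0,0,0,12,14+23,0)$, for which
\[B^3(\n)=\spa{e^{123},\,e^{124},\,e^{126},\,e^{134},\,e^{125}-e^{234},\,e^{146}+e^{236}}.\]
The last row belongs to $\n=\h_5\op\R$, for which $B^3(\n)=\La^3\spa{e^1,\dots,e^4}+\spa{e^{146}+e^{236}}$.

{\footnotesize\renewcommand{\arraystretch}{1.35}\setlength{\tabcolsep}{4pt}
\begin{longtable}{llllll}
\caption{Data for Lemma \ref{le:six}}\label{tab:data}\\\hline
Diagonal of $D$ & $\omega$ & $\gamma$ & $w$ & $\kappa$ & $\kappa'$\\\hline\endhead
$(1,-1,2,0,1,0)$ & $e_{13}+e_{25}+e_{46}$ & $3e_{124}+3e_{126}$ & $e^4-e^6$ & $e_{145}$ & $e_{236}-e_{146}$\\
$(1,-2,2,-1,0,0)$ & $e_{14}-e_{23}+e_{56}$ & $e_{125}+e_{234}$ & $e^6$ & $e_{136}$ & $e_{246}$\\
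$(3,-5,6,-2,1,0)$ & $e_{15}+e_{34}+e_{25}+e_{16}$ & $e_{123}+7e_{124}$ & $e^4-7e^3$ & $e_{145}$ & $e_{246}$\\
$(1,-3,2,-2,-1,0)$ & $e_{15}+e_{34}+e_{26}$ & $3e_{123}$ & $e^4$ & $e_{245}$ & $e_{146}-e_{236}$\\
$(0,0,0,0,0,1)$ & $e_{15}+e_{34}+e_{26}$ & $-e_{123}$ & $e^4$ & $e_{245}$ & $e_{146}-e_{236}$\\\hline
$(3,-4,5,-2,1,0)$ & $e_{16}+e_{25}+e_{34}$ & $6e_{124}$ & $e^3$ & $e_{135}$ & $e_{236}-e_{146}$\\\hline
\end{longtable}}

\begin{thebibliography}{PSWZ}
\bibitem[Ba]{Ba} L.~Bagaglini, \emph{Invariant cocalibrated $\G_2$-structures on nilmanifolds}, arXiv:1509.01971.
\bibitem[BFF]{BFF} L.~Bagaglini, M.~Fern\'andez, A.~Fino, \emph{Coclosed $\G_2$-structures inducing nilsolitons}, arXiv:1611.05264.
\bibitem[BGM]{BGM} G.~Bazzoni, A.~Garv\'in, V.~Mu\~noz, \emph{Purely coclosed $\G_2$-structures on nilmanifolds}, arXiv:2111.08399.
\bibitem[BP]{BP} G.~Bazzoni, G.~Petracci, \emph{Purely coclosed $\G_2$-structures on nilmanifolds -- II}, arXiv:2510.25511.
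\bibitem[C]{C} D.~Conti, \emph{Half-flat nilmanifolds}, Math. Ann. 350 (2011).
\bibitem[CN]{CN} D.~Crowley, J.~Nordstr\"om, \emph{New invariants of $\G_2$-structures}, Geom. Topol. 19 (2015).
\bibitem[F1]{F1} M.~Freibert, \emph{Cocalibrated structures on Lie algebras with a codimension one Abelian ideal}, arXiv:1109.4774.
\bibitem[F2]{F2} M.~Freibert, \emph{Cocalibrated $\G_2$-structures on products of four- and three-dimensional Lie groups}, arXiv:1203.6858.
\bibitem[FS1]{FS1} M.~Freibert, F.~Schulte-Hengesbach, \emph{Half-flat structures on decomposable Lie groups}, arXiv:1012.3714.
\bibitem[FS2]{FS2} M.~Freibert, F.~Schulte-Hengesbach, \emph{Half-flat structures on indecomposable Lie groups}, arXiv:1110.1512.
\bibitem[Hi]{Hi} N.~Hitchin, \emph{Stable forms and special metrics}, Contemp. Math. 288 (2001).
\bibitem[PSWZ]{PSWZ} J.~Patera, R.~T.~Sharp, P.~Winternitz, H.~Zassenhaus, \emph{Invariants of real low dimension Lie algebras}, J. Math. Phys. 17 (1976).
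\end{thebibliography}
\end{document}
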